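\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\title{On the Highest and Lowest Solutions of the Embedded Plateau Problem,
and a Converse to the Mountain Pass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a smooth Jordan curve in $\R^3$, possibly knotted. We show
that the compact embedded orientable minimal surfaces bounded by $\Gamma$,
of all genera, form a lattice under a natural order. The lattice has a
highest and a lowest element, and both are stable. Meeks and Yau found such
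a pair of surfaces for curves on the boundary of a mean convex region. We
need no convexity, and the result holds for hypersurfaces of $\R^{n+1}$
with $n\le6$.

As an application, the boundary of any unstable surface of this kind also
bounds two stable ones. Hence uniqueness among stable solutions implies
uniqueness among all solutions.
\end{abstract}

\section{Introduction}

The least-area disk of Douglas and Rad\'o need not be embedded. It is
embedded if its boundary has a one-to-one convex projection (Rad\'o), lies
on the boundary of a convex set \cite{MY1}, or has total curvature at most
$4\pi$ \cite{EWW}. Rossman \cite{Ro} added a class of polygons whose
projections have a reflex corner. Some condition is necessary, even for
unknots \cite{AT}.

If the topological type is left free, every boundary has an embedded
solution. This follows from interior regularity for minimizing currents
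(see \cite{Si}) and the boundary theorem of Hardt and Simon
\cite[Section 11]{HS}. Throughout the paper $2\le n\le6$, and
$\Gamma\subset\R^{n+1}$ is a smooth, closed, connected, oriented
submanifold of dimension $n-1$.

\begin{theorem}\label{HS}
Let $T$ be a compactly supported integral current with $\partial T=\Gamma$
that minimizes area in a neighborhood of each point. Then $T$ is a smooth
embedded minimal hypersurface with boundary $\Gamma$, of multiplicity one.
\end{theorem}

The local theorem in \cite{HS} also allows $\spt T$ to continue smoothly
across $\Gamma$. Since $\Gamma$ is connected, this would then happen along
all of $\Gamma$, and $\spt T$ would be a closed minimal hypersurface. There
are none in $\R^{n+1}$.

Our surfaces will not minimize area, so we also need results of Allard
\cite{Al} and of Schoen and Simon \cite{SS}. We write $|V|$ for area, and
$\omega_n$ for the volume of the unit $n$-ball.

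\begin{theorem}\label{Al}
Let $B$ be $\Gamma$ or an $(n-1)$-plane. Let $V$ be a minimal hypersurface,
properly embedded in $\R^{n+1}\setminus B$, with finite area in bounded
sets. For $p\in B$ and small $s$, the ratio $|V\cap B_s(p)|/\omega_ns^n$ is
nondecreasing, up to a factor that depends only on $B$ and tends to $1$ as
$s\to0$. Its limit $\Theta(p)$ is positive if $p\in\overline V$, and the
tangent varifolds at $p$ are cones. If $\Theta(p)=1/2$, then near $p$ the
set $\overline V$ is a smooth hypersurface with boundary $B$.
\end{theorem}

\begin{theorem}\label{SS}
A sequence of two-sided stable minimal hypersurfaces, properly embedded in
an open set and with locally bounded areas, has a subsequence that converges
smoothly, with finite multiplicity, to a properly embedded minimal
hypersurface.
\end{theorem}

Here \emph{stable} means that the second variation of area is nonnegative
for compactly supported variations fixing the boundary.

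Theorem \ref{HS} gives one solution, but does not describe the set of all
solutions. Meeks and Yau \cite{MY2} did this for curves on the boundary of
a mean convex region; see also \cite{Me} and \cite{Li}. For a curve on a
convex surface, their result gives two stable embedded disks that enclose
every other minimal surface with that boundary. The proof solves Plateau's
problem on each side of a given surface, and uses that the two regions have
angle at most $\pi$ along the curve. Convexity is also assumed in the
mountain pass theorems of De Lellis and Ramic \cite{DR} and Montezuma
\cite{Mo}, which produce a third embedded solution from two strictly stable
ones.

Theorem \ref{main} below gives two enclosing stable solutions for every
$\Gamma$. The plan is as follows. Minimizing area above finitely many
solutions produces a solution above all of them. Repeating this gives an
increasing sequence, whose limit should be the highest solution. The
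difficulty is that the limit is only known to minimize area from one side.
Theorem \ref{HS} does not apply to it, and interior sheets might have come
to rest on $\Gamma$. In Section 3 we show that such sheets would be confined
to a wedge of angle less than $\pi$, and that an increasing sequence of
embedded solutions cannot create them.

The use of maxima and minima of competitors is familiar from Moser's work
\cite{Ms}. Ordering spanning surfaces by their lifts to the infinite cyclic
cover is a device of knot theory \cite{Ka}. The use of the angle about
$\Gamma$ comes from \cite{HS}, and White \cite{Wh} applied it to
self-shrinkers.

The applications are in Section 4. One concerns the conjecture that a curve
of total curvature at most $4\pi$ bounds no orientable minimal surface of
positive genus. We reduce it to the stable case, but we do not prove it.

\section{The Main Result}

A \emph{solution} is a compact, oriented, smoothly embedded minimal
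hypersurface with oriented boundary $\Gamma$. Solutions are connected, and
two solutions with a common open piece coincide. The unit normal $\nu$
points to the \emph{positive side}. We call two solutions \emph{disjoint} if
they meet only along $\Gamma$.

For an integer-valued function $u$, let $[u]$ be the associated
$(n+1)$-current. Boundaries of sets are oriented by the outward normal. If
$S$ and $S'$ are solutions, there is a unique compactly supported $u$ with
$S'-S=\partial[u]$. We write $S\le S'$ if $u\ge0$. This is a partial order.
For disjoint solutions it says that the bounded region between them lies on
the positive side of $S$.

\begin{theorem}\label{main}
For every $\Gamma$ the following hold.
\begin{enumerate}
\item There are solutions $M^-$ and $M^+$ with $M^-\le S\le M^+$ for every
solution $S$.
\item Any two solutions have a greatest lower bound and a least upper bound
in the set of solutions.
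\item $M^+$ has smaller area than every other integral current
$M^++\partial[u]$ with $u\ge0$ of compact support. The same holds for $M^-$
with $u\le0$. In particular $M^+$ and $M^-$ are stable.
\item If two solutions are not comparable, then their greatest lower bound
and least upper bound are stable.
\end{enumerate}
\end{theorem}

\begin{remark}
No bound on the topology or the index of the solutions is assumed, and there
may be infinitely many of them. By \cite{AT}, one cannot require $M^\pm$ to
be disks, even if $\Gamma$ is an unknotted curve.
\end{remark}

\begin{example}
Fix a compact unstable domain in the helicoid or in the Schwarz P surface.
Let $\Gamma$ be any smooth Jordan curve on that surface which bounds a
compact piece $M$ containing the domain. The curve may wander through the
interior of its convex hull in any way. Theorem \ref{main} gives two further
embedded minimal surfaces $M^-<M<M^+$ with boundary $\Gamma$.
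\end{example}

We first set up notation. Fix a solution $S_0$, which exists by Theorem
\ref{HS}. Let $\mathcal B$ be the set of integer-valued functions of bounded
variation that are constant outside a compact set. For $u\in\mathcal B$ put
\[
T_u=S_0+\partial[u],\qquad J(u)=\text{mass of }T_u .
\]
Each solution $S$ is $T_{u_S}$ for a unique compactly supported $u_S$. Fix
an open ball $B_R(0)$ containing $\Gamma$. All solutions lie in this ball,
and the divergence theorem gives
\begin{equation}\label{area}
|S|\le R\,\mathcal H^{n-1}(\Gamma)/n .
\end{equation}

In a ball that misses $\Gamma$ we can write $S_0=\partial[a]$. There the
mass measure of $T_u$ is $|D(a+u)|$, and we call $a+u$ a \emph{local
primitive} of $T_u$. No $T_u$ has mass on $\Gamma$. So the usual inequality
for the maximum and minimum of two $BV$ functions gives
\begin{equation}\label{sub}
J(u\vee v)+J(u\wedge v)\le J(u)+J(v).
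\end{equation}

The proof of Theorem \ref{main} uses three lemmas and a proposition.

\begin{lemma}\label{order}
Let $S\le S'$ be distinct solutions, and let $u=u_{S'}-u_S$. Then $u\ge1$ on
the positive side of $S$ near each point of $S\setminus\Gamma$. If $u\le1$
everywhere, then $S$ and $S'$ are disjoint, and the region $\{u=1\}$ between
them has positive angle at each point of $\Gamma$.
\end{lemma}

\begin{proof}
Near a point of $S\setminus S'$, the function $u$ is larger by one on the
positive side, so it is at least $1$ there. Near a point of
$(S\cap S')\setminus\Gamma$ we have $u=\mathbf 1_{E'}-\mathbf 1_E+c$. Here
$E$ and $E'$ are the negative sides of $S$ and $S'$, and $c\ge0$ is an
integer. If $c=0$, then $E\subset E'$, and the maximum principle gives
$S=S'$. Hence $c\ge1$, which proves the first claim.

If also $u\le1$, then $E'\subset E$, which is impossible for the same
reason. So the solutions are disjoint. A zero angle at a point of $\Gamma$
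would contradict the Hopf boundary point lemma.
\end{proof}

A \emph{lower wall} is a function $u_S-k$, and an \emph{upper wall} is a
function $u_S+k$, where $S$ is a solution and $k\ge0$ is an integer.

\begin{lemma}\label{wall}
Let $a_i$ be finitely many lower walls and $b_j$ finitely many upper walls,
with $a_i\le b_j$ for all $i,j$. Either family may be empty. Then $J$ has a
minimizer among the compactly supported $u\in\mathcal B$ with
$a_i\le u\le b_j$. For every minimizer $u$, the current $T_u$ is a solution.
\end{lemma}

\begin{proof}
We first check that a solution $S$ minimizes area in all balls of some
radius $\rho_S>0$, including those that meet $\Gamma$. Near $p\in S$, write
$S$ as the graph of a function $h$ over a disk or a smooth half-disk in
$T_pS$. The field $Y=-Dh/\sqrt{1+|Dh|^2}$ is divergence free, so it
corresponds to an exact $(n-1)$-form. By extending a primitive, we extend
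$Y$ to a divergence-free field with $|Y|<1$ near $p$ in $T_pS$. Then
$(Y,\sqrt{1-|Y|^2})$ is a divergence-free unit field near $p$ in $\R^{n+1}$,
equal to $\nu$ on $S$. It calibrates $S$, and compactness gives $\rho_S$.

Let $a$ be a wall made from $S$, and suppose $v\in\mathcal B$ satisfies
$v\ge a$ outside a ball of radius $\rho_S$. Then $v\wedge a=a$ outside the
ball, so $J(v\wedge a)\ge J(a)$. Now (\ref{sub}) gives the first of the
following statements, and the second is proved in the same way:
\begin{equation}\label{trunc}
\begin{aligned}
J(v\vee a)&\le J(v)\quad\text{if $v\ge a$ outside a ball of radius $\rho_S$},\\
J(v\wedge a)&\le J(v)\quad\text{if $v\le a$ outside a ball of radius $\rho_S$}.
\end{aligned}
\end{equation}

The function $(0\vee\max a_i)\wedge\min b_j$ is admissible. Setting an
admissible function equal to zero outside $B_R(0)$ keeps it admissible and
does not increase $J$. So a minimizer $u$ exists, by compactness and lower
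semicontinuity.

Let $v$ agree with $u$ outside a sufficiently small ball. By (\ref{trunc}),
we can truncate $v$ by one wall after another without increasing $J$. The
result is admissible, so $J(u)\le J(v)$. Thus $T_u$ minimizes area in small
balls without any constraint, and Theorem \ref{HS} applies.
\end{proof}

\begin{lemma}\label{bound}
There is an integer $N$ such that $|u_S|\le N$ for every solution $S$.
\end{lemma}

\begin{proof}
Let $f$ be a local primitive of $S$ in a ball $B_{2s}$ that misses $\Gamma$.
The boundaries of the sets $\{f\ge k\}$ are pairwise disjoint unions of
components of $S\cap B_{2s}$. Each one that meets $B_s$ has area at least
$\omega_ns^n$, by monotonicity. So (\ref{area}) bounds the oscillation of
$f$ on $B_s$. Since $u_S=0$ outside $B_R(0)$, a chain of balls bounds
$|u_S|$ outside any fixed tube around $\Gamma$, independently of $S$.

In a thin tube use the coordinates $y+r(\cos\theta\,\mu+\sin\theta\,\nu)$,
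where $y\in\Gamma$, and $\mu,\nu$ are the inward conormal and the normal of
$S_0$ at $y$. The sets $P_c=\{\theta+\Lambda r=c\}$ are smooth hypersurfaces
with boundary $\Gamma$. Their cross-sections have curvature $2\Lambda$ at
$r=0$. Choose $\Lambda$ large and then $r_0$ small. Then for $r\le r_0$ the
mean curvature vector of every $P_c$ points strictly toward decreasing
$\theta$.

Pass to the cover of $\{0<r\le r_0\}$ on which $\theta$ is real valued.
There $S_0$ has a primitive $a$ with $|a+\theta/2\pi|\le2$, and $f=a+u_S$ is
a primitive of $S$. The boundary $\widetilde S$ of $\{f\ge0\}$ is a union of
components of the preimage of $S$. The function $\theta$ is bounded on it
and extends continuously to $r=0$.

The function $\theta+\Lambda r$ cannot take its maximum on $\widetilde S$ at
a point with $r<r_0$. Otherwise $S$ would touch some $P_c$ from the side of
smaller $\theta$, against the interior or the boundary maximum principle. On
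$r=r_0$ we already have a uniform bound. Hence $\theta\le C$ on
$\widetilde S$, with $C$ independent of $S$. It follows that $f<0$ on the
connected set $\{\theta>C\}$, which bounds $u_S$ from above in the tube. The
lower bound follows by reversing the orientation of $\Gamma$.
\end{proof}

\begin{proposition}\label{step}
Let $\mathcal U$ be a finite, possibly empty, set of solutions, and let
$\mathcal L$ be the set of solutions below all members of $\mathcal U$. For
each $M\in\mathcal L$, the set
$\{S\in\mathcal L: u_M\le u_S\le u_M+1\}$ has a greatest element.
\end{proposition}

We prove this in Section 3. Assuming it, we prove Theorem \ref{main} in two
steps.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} \emph{The set $\mathcal L$ has a greatest element.}

By Lemma \ref{wall} there is some $M_0\in\mathcal L$. Given $M_k$, let
$M_{k+1}$ be the solution that Proposition \ref{step} provides for $M=M_k$.
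We claim that for $S\in\mathcal L$ and every integer $l\ge1$,
\begin{equation}\label{climb}
u_S\le u_{M_k}+l\quad\Longrightarrow\quad u_S\le u_{M_{k+1}}+l-1 .
\end{equation}
Apply Lemma \ref{wall} with the lower walls $u_{M_k}$ and $u_S-(l-1)$, and
the upper walls $u_{M_k}+1$ and $u_U$ for $U\in\mathcal U$. The resulting
solution lies below $M_{k+1}$, by the choice of $M_{k+1}$. This proves
(\ref{climb}).

By Lemma \ref{bound}, every $S\in\mathcal L$ satisfies
$u_S\le u_{M_0}+2N$. Hence $S\le M_{2N}$, which completes Step 1.

Taking $\mathcal U$ empty gives $M^+$. Taking $\mathcal U=\{S_1,S_2\}$ gives
the greatest lower bound of $S_1$ and $S_2$. Reversing the orientation of
$\Gamma$ reverses the order, so parts 1 and 2 are proved.

\medskip\noindent
\textbf{Step 2:} \emph{Parts 3 and 4 hold.}

Let $Z$ be the greatest element of $\mathcal L$. By Lemma \ref{wall}, every
minimizer between $u_Z$ and the walls $u_U$ gives a solution in $\mathcal L$
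above $Z$. So $u_Z$ is the only minimizer. For empty $\mathcal U$ this is
the minimizing property of $M^+$.

Suppose $Z\notin\mathcal U$, as is the case if $\mathcal U$ is empty or
consists of two incomparable solutions. By Lemma \ref{order}, small
variations of $Z$ to its positive side, supported away from $\Gamma$, are
admissible. So the second variation is nonnegative on nonnegative functions.
It takes the same value on $\varphi$ and on $|\varphi|$, so $Z$ is stable.
\end{proof}

\section{The Limit Surface}

We now prove Proposition \ref{step}. Let $\mathcal F$ be the set in its
statement. We may assume $\mathcal F\neq\{M\}$. By Lemma \ref{order}, each
$S\ne M$ in $\mathcal F$ is disjoint from $M$, and $u_S-u_M$ is the
indicator function of the open region $A(S)$ between them. The proof has
five steps. Two facts about minimal hypersurfaces in wedges are left to the
Appendix.

\medskip\noindent
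\textbf{Step 1:} \emph{Construction of the limit.}

Choose $L_1,L_2,\ldots\in\mathcal F\setminus\{M\}$ so that
$\bigcup A(L_j)$ has the largest possible volume. Up to a null set, this
union contains every $A(S)$. Define $\Sigma_0=M$, and let
$\Sigma_j\in\mathcal F$ be a minimizer from Lemma \ref{wall} with the lower
walls $u_{\Sigma_{j-1}}$, $u_{L_j}$ and the upper walls $u_M+1$, $u_U$
$(U\in\mathcal U)$. The open sets $A_j=A(\Sigma_j)$ increase. By
(\ref{area}), their union $A$ has finite perimeter. Put
\[
w=u_M+\mathbf 1_A,\qquad T=T_w=M+\partial[A].
\]
Then $u_S\le w$ for all $S\in\mathcal F$, and $w$ lies below the upper
walls. So it suffices to show that $T$ is a solution.

Any compactly supported $v\ge w$ below the upper walls is admissible for
every $j$. Therefore
\[
J(w)\le\liminf|\Sigma_j|\le\limsup|\Sigma_j|\le J(v).
\]
Taking $v=w$ shows that the area measures of $\Sigma_j$ converge to the mass
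measure of $T$. The upper walls do not depend on $j$. So by (\ref{trunc})
there is $\rho>0$ such that
\begin{equation}\label{outer}
J(w)\le J(v)\quad\text{if $v\ge w$ and $v=w$ outside a ball of radius $\rho$.}
\end{equation}
The same holds with $u_{\Sigma_j}$ in place of $w$. In particular, each
$\Sigma_j$ is stable in all balls of radius $\rho$.

The current $T$ has multiplicity one. This is clear off $M$. On $M$, the set
$A\supset A_1$ borders the positive side and cancels $M$. So the
multiplicity there is $1$ where $A$ also borders the negative side, and $0$
elsewhere.

By Theorem \ref{SS}, the surfaces $\Sigma_j$ converge smoothly away from
$\Gamma$ to $\Sigma=\spt T\setminus\Gamma$. This is an embedded minimal
hypersurface, stable in balls of radius $\rho$. Since the $\Sigma_j$ do not
cross $M$, the maximum principle shows that $M\setminus\Gamma$ is either a
component of $\Sigma$ or disjoint from it. By Theorem \ref{Al}, it remains
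to prove that $\Sigma$ has density $1/2$ at each $p\in\Gamma$.

\medskip\noindent
\textbf{Step 2:} \emph{The tangent cones at $p$ consist of
half-hyperplanes.}

Choose coordinates $X=(y,re^{i\theta})\in\R^{n-1}\times\mathbb C$ centered
at $p$ and isometric to first order there. Arrange that near $p$ the
boundary $\Gamma$ is $\ell=\{r=0\}$ and $M$ is $H=\{\theta=0\}$. Off $M$ we
measure $\theta\in(0,2\pi)$ from the positive side. Under rescaling, these
coordinates converge smoothly to Euclidean ones. By Lemma \ref{order}, the
angle of $A_1$ at $p$ is at least some $\varepsilon\in(0,1)$.

By Theorems \ref{Al} and \ref{SS}, any sequence of blow-ups of $\Sigma$ at
$p$ has a subsequence converging to a cone, smoothly away from $\ell$. Each
component of the cone off $\ell$ equals $H\setminus\ell$ or misses $H$. By
Lemma \ref{cone}, the cone is a union of half-hyperplanes bounded by $\ell$.
Counted with multiplicity, their number is $m=2\Theta(p)\ge1$.

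On compact sets away from $\ell$, the rescaled surfaces thus consist of $m$
disjoint sheets. Number them in order of increasing $\theta$, counting $M$
last if it is one of them. Let their limiting angles be
\[
\varepsilon\le\theta_1\le\cdots\le\theta_m\le2\pi .
\]
The region from $M$ to the first sheet lies in $A$, up to a null set, and
the next region misses $A$.

From now on we assume $m\ge2$ and seek a contradiction. The second sheet is
not $M$, because $M$ can be a sheet only if $A$ borders its negative side.

\medskip\noindent
\textbf{Step 3:} \emph{For every tangent cone, $\theta_2-\theta_1\ge\pi$.}

Suppose $\gamma=\theta_2-\theta_1<\pi$. Let $x$ be the linear coordinate
along the bisector of this angle. In the rescaled picture, let $P$ be the
part of the region between the first two sheets where
\[
r>\delta,\qquad x<\cos(\gamma/2),\qquad |y|<K .
\]
Adding $P$ to $A$ removes two pieces of $\Sigma$ and adds the rest of
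$\partial P$. In the limit, the rescaled mass changes by
\[
\omega_{n-1}K^{n-1}\bigl(2\sin(\gamma/2)+\gamma\delta-2(1-\delta)\bigr)
+O(K^{n-2}).
\]
This is negative for small $\delta$ and large $K$, contrary to
(\ref{outer}). This completes Step 3.

It follows that $\theta_1\le\pi$ and $\theta_2\ge\pi+\varepsilon$ for every
tangent cone. So the open wedge $G=\{\pi<\theta<\pi+\varepsilon\}$ always
lies between the first two sheets. Hence for each compact $Q\subset G$,
\begin{equation}\label{gap}
\lambda Q\cap\overline A=\emptyset\quad\text{for all sufficiently small }\lambda>0 .
\end{equation}

\medskip\noindent
\textbf{Step 4:} \emph{The part of $\Sigma_j$ beyond $G$ determines a scale
$\lambda_j>0$, and $\lambda_j\to0$.}

Within the coordinate neighborhood, define
\[
\Sigma_j'=\Sigma_j\cap\{\pi+\varepsilon/2<\theta<2\pi\},\qquad
\mathcal C=\{r>|X|/2\},
\]
\[
\lambda_j=\inf\{|X|:X\in\Sigma_j'\cap\mathcal C\}.
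\]
The surface $\Sigma_j$ is smooth up to $\Gamma$. Since $A_j\subset A$,
(\ref{gap}) shows that the angle of $A_j$ at $p$ is at most $\pi$. So
$\Sigma_j'\cap\mathcal C$ stays away from $p$, and $\lambda_j>0$.

The second sheet of $\Sigma$ has points in the open set
$\mathcal C\cap\{\pi+\varepsilon/2<\theta<2\pi\}$ arbitrarily close to $p$.
These are limits of points of $\Sigma_j$. Hence $\lambda_j\to0$.

\medskip\noindent
\textbf{Step 5:} \emph{The contradiction.}

We have $\Sigma_j\subset\overline A$ and $\Sigma_j\cap M=\Gamma$. So by
(\ref{gap}), on any compact set away from $\ell$ the surfaces
$\lambda_j^{-1}\Sigma_j'$ have no boundary for large $j$. They are stable
there. Their areas in bounded sets are uniformly bounded, by (\ref{area})
and Theorem \ref{Al}.

By Theorem \ref{SS}, a subsequence converges to a minimal hypersurface $V$,
properly embedded in $\R^{n+1}\setminus\ell$ and with finite area in bounded
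sets. By (\ref{gap}), $V$ lies in the wedge
$\{\pi+\varepsilon\le\theta\le2\pi\}$, whose angle is less than $\pi$. It is
properly embedded in a slightly larger open wedge, so it is two-sided, and
it is stable as a limit of stable hypersurfaces.

By the choice of $\lambda_j$, the surface $V$ contains a point with $|X|=1$
and $r\ge1/2$, and it misses $\mathcal C\cap B_1(0)$. But by Lemma
\ref{wedge}, a tangent cone of $V$ at $0$ contains a half-hyperplane bounded
by $\ell$. So $V$ does meet $\mathcal C\cap B_1(0)$.

This contradiction gives $m=1$, and Proposition \ref{step} is proved.
\hfill$\Box$

\section{Stable Surfaces and Uniqueness}

The mountain pass theorems of \cite{DR} and \cite{Mo} start from two stable
solutions. The first application goes in the opposite direction.

\begin{corollary}
If $M$ is an unstable solution, then $M^-<M<M^+$. Moreover, there are stable
solutions $S^-<M<S^+$, each disjoint from $M$ and of smaller area than $M$.
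\end{corollary}

\begin{proof}
The first claim holds because $M^\pm$ are stable. Let $S^+$ be a minimizer
between the walls $u_M$ and $u_M+1$. Since $M$ is unstable, some variation
to its positive side decreases area, so $|S^+|<|M|$. By Lemma \ref{order},
$S^+$ is disjoint from $M$. So small variations of $S^+$ supported away from
$\Gamma$ are admissible, and $S^+$ is stable. For $S^-$, use the walls
$u_M-1$ and $u_M$.
\end{proof}

\begin{corollary}\label{unique}
Either $\Gamma$ has exactly one solution, or it has two disjoint stable
solutions.
\end{corollary}

\begin{proof}
Suppose $M^-\ne M^+$. Carry out Step 1 in the proof of Theorem \ref{main},
with $\mathcal U$ empty and $M_0=M^-$. The sequence reaches $M^+$, so
$M_1\neq M^-$. By Lemma \ref{order}, $M_1$ is disjoint from $M^-$. By Lemma
\ref{wall} and its maximality, $M_1$ minimizes area between $u_{M_1}$ and
$u_{M^-}+1$. So it is stable, as in Step 2 of that proof.
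\end{proof}

\begin{corollary}
An isometry of $\R^{n+1}$ that maps $\Gamma$ to itself either preserves both
$M^+$ and $M^-$ or interchanges them.
\end{corollary}

\begin{proof}
The isometry permutes the solutions, after a change of orientation if
necessary. It multiplies all the functions $u_{S'}-u_S$ by the same sign. So
it preserves or reverses the order.
\end{proof}

Finally, let $\Gamma\subset\R^3$ be a smooth Jordan curve of total curvature
at most $4\pi$. It bounds exactly one minimal disk, by Nitsche \cite{Ni} and
Li-Jost \cite{LJ}. Every compact branched minimal surface it bounds is
smoothly embedded \cite{EWW}. It is conjectured that the disk is the only
orientable one. This is known for curves on convex surfaces \cite{Me},
\cite{MY2}, and White \cite{Wh} proved it for total curvature up to
$(2\pi)^{3/2}e^{-1/2}$.

\begin{corollary}
If such a curve bounds an orientable minimal surface other than its
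Douglas--Rad\'o disk, then it bounds a stable embedded one of positive
genus, which minimizes area on one side in the sense of Theorem \ref{main}.
\end{corollary}

\begin{proof}
In this case $M^+\ne M^-$, and at most one of them is a disk.
\end{proof}

\section{Appendix}

Here $\ell=\{r=0\}$ in Euclidean coordinates $X=(y,re^{i\theta})$, and $H$
is a half-hyperplane bounded by $\ell$. The first lemma follows an argument
in \cite[Section 11]{HS}.

\begin{lemma}\label{cone}
Let $C$ be a dilation-invariant minimal hypersurface, properly embedded in
$\R^{n+1}\setminus\ell$, with finite area in the unit ball. Suppose each
component equals $H\setminus\ell$ or misses $H$. Then $C$ is a finite union
of half-hyperplanes bounded by $\ell$.
\end{lemma}

\begin{proof}
Consider a component $C'$ that misses $H$. On it $\theta$ has a bounded
single-valued branch. The field $Z=r^2\nabla\theta$ generates the rotations
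about $\ell$, so its tangential divergence is zero. Since $X$ is tangent to
$C'$, we have $Z\cdot\nabla^{C'}|X|=Z\cdot X/|X|=0$.

Let $\chi=\chi(|X|)\ge0$ have compact support. Let $\zeta=\zeta(r)$ vanish
for $r<\delta$ and equal $1$ for $r>2\delta$, with $|\zeta'|\le2/\delta$.
The first variation formula for $\theta\chi\zeta Z$ gives
\[
\int_{C'}\chi\zeta\,r^2|\nabla^{C'}\theta|^2
=-\int_{C'}\theta\chi\,Z\cdot\nabla^{C'}\zeta .
\]
Since $|Z|=r$, the integrand on the right is bounded independently of
$\delta$. It is supported in $\{r\le2\delta\}$, so the integral tends to
zero with $\delta$. Thus $\theta$ is constant on $C'$, and $C'$ is a
half-hyperplane. The area bound allows only finitely many components.
\end{proof}

\begin{lemma}\label{wedge}
Let $W$ be a closed wedge with edge $\ell$ and angle less than $\pi$. Let
$V\subset W$ be a nonempty two-sided stable minimal hypersurface, properly
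embedded in $\R^{n+1}\setminus\ell$, with finite area in bounded sets. Then
$0\in\overline V$, and each tangent cone of $V$ at $0$ is a nonempty union
of half-hyperplanes bounded by $\ell$.
\end{lemma}

\begin{proof}
By Theorems \ref{Al} and \ref{SS} and Lemma \ref{cone}, the tangent cones at
every point of $\overline V\cap\ell$ have the stated form. We must show that
$0\in\overline V$.

Choose orthonormal coordinates $(x,s)$ in $\ell^\perp$ and $c>0$ so that
$W\subset\{|s|\le cx\}$. On $W$ put
\[
g=\sqrt{4c^2x^2-s^2},\qquad f=|X|+\Lambda g,\qquad\Lambda\ge1 .
\]
The function $g$ is homogeneous of degree one, and strictly concave in the
angular direction $e_\theta$. So there are positive constants, depending
only on $c$, such that on $W\setminus\ell$
\[
\partial_rg\ge c_1,\qquad|\nabla g|\le c_2,\qquad
D^2g\le-\frac{c_3}{r}\,e_\theta\otimes e_\theta .
\]
Since $f\ge|X|$, it attains its minimum over $\overline V$ at some point
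$q$.

Suppose $q\notin\ell$. Then $\nu=\nabla f/|\nabla f|$ is normal to $V$ at
$q$, and
\[
\nu\cdot e_r\ge\frac{\Lambda c_1}{1+\Lambda c_2}\ge\frac{c_1}{1+c_2}=:c_4 .
\]
The tangential part of $e_\theta$ therefore has length at least $c_4$. As
$V$ is minimal,
\[
\Delta_Vf(q)\le\frac{n}{|q|}-\frac{\Lambda c_3c_4^2}{r}
\le\frac{n-\Lambda c_3c_4^2}{r}.
\]
If $\Lambda>n/(c_3c_4^2)$, this is negative, which is impossible at a
minimum.

Suppose instead that $q\in\ell$ and $q\neq0$. A tangent cone at $q$ contains
a half-hyperplane bounded by $\ell$. So it contains unit vectors
$e\notin\ell$ arbitrarily close to $-q/|q|$. The one-sided derivative of $f$
at $q$ in the direction $e$ is $e\cdot q/|q|+\Lambda g(e)$, which is
negative for such $e$. As $f$ is Lipschitz on $W$, there are points of $V$
where $f<f(q)$. This is again impossible, so $q=0$.
\end{proof}

\end{document}
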